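\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainagain}{Theorem \ref{main}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hp}{\overline{H}^1_p}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Groups with prescribed critical exponent of first $\ell^p$-cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every real $p_0>1$ we construct a $2$-generated group whose first reduced $\ell^p$-cohomology is non-zero exactly for $p\ge p_0$. So the critical exponent of a finitely generated group can be any number in $[1,\infty]$, and the cohomology need not vanish at that exponent.

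For $p_0>2$ the group is a torsion-free Tarski monster. Hence Gournay's conjecture on free subgroups of finitely presented groups does not extend to finitely generated groups.
\end{abstract}

\section{Introduction}

A basic quasi-isometry invariant of a finitely generated group $G$ is the set of those $p\in(1,\infty)$ for which its first reduced $\ell^p$-cohomology $\Hp(G)$ is non-zero \cite{Gromov,Pansu,BP}. For non-amenable $G$, these are the $p$ for which the Cayley graph carries a non-constant harmonic function of finite $p$-energy. The infimum $p_c(G)\in[1,\infty]$ of this set is the \emph{critical exponent} of $G$. We answer two questions about it. Which values can $p_c$ take? And must a torsion-free group with $p_c<\infty$ contain a non-abelian free subgroup?

\medskip

The critical exponent is known for cocompact lattices in rank one Lie groups, by work of Pansu \cite{Pansu}. It is also known to equal the conformal dimension of the boundary for some other hyperbolic groups, such as cocompact lattices of Bourdon's buildings \cite{BP,BK}. These groups are finitely presented, so they give only countably many values. Our main result is:

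\begin{thm}\label{main}
For every $p_0\in(1,\infty)$ there is a non-amenable $2$-generated group $G$ such that $\Hp(G)\ne0$ if and only if $p\ge p_0$. If $p_0>2$, then $G$ can be chosen so that all its non-trivial proper subgroups are infinite cyclic.
\end{thm}

A non-cyclic finitely generated group with the last property is called a \emph{torsion-free Tarski monster}. We know of no earlier group whose cohomology was shown to be non-zero at a critical exponent $p_c>1$.

\begin{cor}\label{values}
The set of critical exponents of finitely generated groups is $[1,\infty]$.
\end{cor}

The usual sources of first $\ell^p$-cohomology are hyperbolic boundaries and Floyd boundaries \cite{BP,Puls}, and both produce free subgroups \cite{Karlsson}. Gournay \cite[Conjecture 6.1]{Gournay18} conjectured that every torsion-free finitely presented group with $p_c<\infty$ has a non-abelian free subgroup. For $p=2$, Peterson and Thom \cite{PT} obtained a free subgroup without finite presentability, assuming that every non-zero element of $\Z G$ acts injectively on $\ell^2(G)$. There are torsion groups and simple groups with $\overline H^1_2\neq0$, due to L\"uck and Osin \cite{LO} and to Osin and Thom \cite{OT}, but these constructions rely on torsion. For $p>2$ no torsion is needed:

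\begin{cor}\label{nofree}
For every $p>2$ there is a torsion-free simple $2$-generated group $G$ with $\Hp(G)\neq0$ that has no non-abelian free subgroup. Its Floyd boundary is trivial, and it is not acylindrically hyperbolic.
\end{cor}

Our groups are not finitely presented, so Gournay's conjecture itself remains open.

\medskip

The role of the exponent $2$ can be seen from a heuristic count in the free group. Take the function that is $0$ on one side of an edge of the Cayley tree and $1$ on the other. Now impose relations of length $L$, creating $D$ cycles through that edge. On each cycle the function can return from $1$ to $0$ in steps of size $1/L$, at a total cost of $DL^{1-p}$ in $p$-energy. Unless the relators are proper powers, $D$ is at least of order $L$. So without torsion the cost can be small only for $p>2$. The threshold $D\approx L^{p-1}$ already appears in the closest earlier work: building on \cite{BK}, Mackay \cite{Mackay} proved that a random group with $L^K$ relators of length $L$ has conformal dimension $2+K+o(1)$.

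To reach an exact exponent, and to destroy all free subgroups, we need such a count over a hyperbolic group in place of a free group, in a form that can be iterated. This is Theorem~\ref{stable}. It says that an $\ell^q$-isoperimetric inequality and the functions of finite $p$-energy both survive in small cancellation quotients with $D\le L^{p-1-\eta}$.

Section~\ref{sec:def} contains the definitions. In Section~\ref{sec:main} we state Theorem~\ref{stable} and deduce Theorem~\ref{main} from it, and Section~\ref{sec:cor} treats the corollaries. Theorem~\ref{stable} is proved in Sections~\ref{sec:geo} and~\ref{sec:proof}.

\section{Definitions and basic facts}\label{sec:def}

Exponents lie in $(1,\infty)$, and $q=p/(p-1)$. Our groups are quotients of the free group on $S=\{a,b\}$. The Cayley graph of $G$ has an edge $(g,s)$ from $g$ to $gs$ for each $g\in G$ and $s\in S$. Its metric is $\dist$. We write $[x,y]$ for a geodesic and $(y|z)_x$ for the Gromov product. For hyperbolic groups we refer to \cite{BH}. An edge path $\gamma$ is an \emph{$A$-quasi-geodesic} if $|i-j|\le A\dist(\gamma(i),\gamma(j))+A$ for all $i,j$.

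\subsection{Energy and harmonic functions}

For $f:G\to\R$ let $df(g,s)=f(gs)-f(g)$. The \emph{$p$-energy} of $f$ is $\|df\|_p^p$. We identify a path $\gamma$ with the function counting how often it traverses each edge, with signs. Thus $\langle df,\gamma\rangle=f(y)-f(x)$ if $\gamma$ runs from $x$ to $y$. The space $\Hp(G)$ is the quotient of $\{df: df\in\ell^p\}$ by the closure of $d\,\ell^p(G)$.

Let $P$ be the transition operator of the simple random walk. A function $h$ is \emph{harmonic} if $Ph=h$. Suppose that $G$ is non-amenable. Then $P$ has norm less than $1$ on every $\ell^p(G)$, by Kesten's theorem and interpolation. If $f$ has finite $p$-energy, then $u=(1-P)^{-1}(f-Pf)$ lies in $\ell^p(G)$ and depends continuously on $df$, and $f-u$ is harmonic. This gives the following well-known fact.

\begin{lem}\label{harm}
For non-amenable $G$ the following are equivalent: $\Hp(G)\ne0$; some function of finite $p$-energy is not in $\ell^p(G)+\R$; some non-constant harmonic function has finite $p$-energy.
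\end{lem}

We shall keep track of two numbers. Let $c_p(G)$ be the least constant with $\|f\|_p\le c_p(G)\|df\|_p$ for all finitely supported $f$. It is finite if and only if $G$ is non-amenable. Let $\mathbf 1_e$ be the indicator function of the edge $e=(1,a)$, and put
\[
\theta_p(G)=\inf_{f:G\to\R}\|df-\mathbf 1_e\|_p .
\]
For the free group, $\theta_p=0$.

\subsection{Cells}

A \emph{system of cells} for $G$ is a $G$-invariant set $\C$ of oriented closed paths, taken up to cyclic shift, with two properties. It has finitely many orbits, and every closed path is, as a function on the edges, an integer combination of cells. We write $\partial\sigma$ for the function given by the cell $\sigma$, and extend $\partial$ linearly. For a function $\alpha$ on the edges let $d\alpha(\sigma)=\langle\alpha,\partial\sigma\rangle$. Then $d\alpha=0$ if and only if $\alpha=df$ for some $f$.

The system $\C$ is \emph{$q$-isoperimetric} if there is a constant $K$ with
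\begin{equation}\label{iso}
\|\nu\|_q\le K\|\partial\nu\|_q\qquad\text{for all finitely supported }\nu:\C\to\R.
\end{equation}
This is dual to the vanishing of unreduced $\ell^p$-cohomology in degree two, which Bourdon \cite{Bourdon} related to conformal dimension. For the free group the empty system is $q$-isoperimetric.

We choose a vertex on each edge and on each cell. We use it to measure distances, and to multiply functions on edges or cells by functions on $G$.

\begin{lem}\label{torsion}
Let $G$ be an infinite group with a $q$-isoperimetric system $\C$. Then $G$ has no non-trivial finite normal subgroup. If no cell is labelled by a proper power, then $G$ is torsion-free.
\end{lem}

\begin{proof}
By (\ref{iso}), the sequence $0\to\Z[\C]\to\Z[G\times S]\to\Z[G]\to\Z\to0$ is exact. Let $Z\le G$ have prime order. The modules $\Z[G\times S]$ and $\Z[G]$ are free over $Z$, so in Tate cohomology $\hat H^0(Z,\Z[\C])\cong\hat H^{-2}(Z,\Z)\cong Z$. The left side has one summand of order $|Z|$ for each cell fixed by $Z$. Hence $Z$ fixes exactly one cell. The label of this cell is a proper power. The normalizer of $Z$ fixes the cell too, so it is finite. If $Z$ lay in a finite normal subgroup, its normalizer would have finite index.
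\end{proof}

\subsection{Sparse relators}

Let $G$ be hyperbolic and let $R$ be a finite set of words. A \emph{line} is a bi-infinite oriented path labelled $\ldots rrr\ldots$ with $r\in R$, taken up to shift. Lines belonging to different words count as different.

A sequence $(R_k)$ of such sets is \emph{$p$-sparse} if there are constants $A\geq1$, $\eta>0$ and numbers $L=L_k\to\infty$ such that the following hold for all large $k$.
\begin{enumerate}
\item[(S1)] Every word in $R_k$ has length between $L$ and $AL$, and every line is an $A$-quasi-geodesic.
\item[(S2)] For each fixed $c$ and all lines $\lambda\neq\lambda'$, the vertices of $\lambda$ within distance $c$ of $\lambda'$ form a set of diameter $O(\log^2L)$.
\item[(S3)] The number $D$ of lines through a vertex is $O(L^{p-1-\eta})$.
\end{enumerate}
All asymptotic notation refers to $k\to\infty$. Implied constants never depend on $k$, or on the lines and vertices in question.

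\section{Proof of the main result}\label{sec:main}

The construction rests on the following theorem, whose proof we postpone.

\begin{thm}\label{stable}
Let $G$ be a non-amenable hyperbolic group with a $q$-isoperimetric system $\C$. Let $(R_k)$ be $p$-sparse and put $\bar G=G/\langle\!\langle R_k\rangle\!\rangle$. Fix a finite set $\Omega\subseteq G$. Then for all large $k$:
\begin{enumerate}
\item[(a)] $\bar G$ is hyperbolic, and $G\to\bar G$ is injective on $\Omega$;
\item[(b)] for $g\in\Omega$, the centralizer of $g$ maps onto the centralizer of its image;
\item[(c)] $c_p(\bar G)\le c_p(G)+o(1)$;
\item[(d)] the images of the cells in $\C$, together with the closed paths labelled by words in $R_k$, form a $q$-isoperimetric system for $\bar G$;
\item[(e)] $\theta_p(\bar G)\le\theta_p(G)+o(1)$.
\end{enumerate}
\end{thm}

We apply it to two kinds of relators. The first kind removes subgroups, and the second removes harmonic functions. Both are assembled from the same blocks.

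Let $G$ be as in Theorem~\ref{stable}. By Lemma~\ref{torsion} and \cite[Theorem 2.24]{DGO}, it has a hyperbolically embedded, hence malnormal and quasi-convex, free subgroup $F=\langle x,y\rangle$ of rank two. If $G$ is torsion-free, then every non-cyclic subgroup $H$ contains a free subgroup $F$ of rank two that is malnormal and quasi-convex in $G$ \cite[Theorem C]{Kapovich}. Passing to a proper malnormal subgroup of $F$ of rank two, we may assume $F\neq G$, or $F\neq H$, respectively. We fix words for $x$ and $y$.

For $0\le j<8^k$, write $j$ with $3k$ binary digits, replace each $0$ by $xy$ and each $1$ by $x^2y$, and put $x^3y$ in front. Call the result the \emph{code} of $j$. For $0\le i<4^k$, the \emph{marker} $m_i$ is the concatenation of the codes of $ik,ik+1,\dots,ik+k-1$. Its length has order $k^2$.

Let $E$ be a finite set of words, independent of $k$, that represent elements of $G\setminus F$. A \emph{family of blocks} consists of $Q\le4^k$ words
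\[
m_i\,v_i\,g_i\,v_i\qquad(0\le i<Q),
\]
where $g_i\in E$, and $v_i$ is a positive word of length at most $k$ in $x$ and $y$.

\begin{lem}\label{blocks}
Let $R_k$ be obtained from a family of blocks by partitioning it into classes, concatenating the blocks in each class, and raising each resulting word to a positive power. Suppose that each word in $R_k$ consists of $n$ blocks, counted with repetition, where $k=O(\log n)$. Then (S1) and (S2) hold with $L$ of order $k^2n$, and $D=O(k^2Q)$.
\end{lem}

\begin{proof}
A line consists of \emph{segments} labelled $v_im_jv_j$, separated by words in $E$. Each segment is a geodesic in the Cayley tree of a coset of $F$, and consecutive segments belong to different cosets. As $F$ is malnormal and quasi-convex, the $c$-neighbourhoods of two different cosets intersect in a set whose diameter is bounded in terms of $c$. So the segments are uniform quasi-geodesics, their lengths tend to infinity, and the Gromov products at the junctions are bounded. The local-to-global principle gives (S1).

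A line through a given vertex is determined by the block it is reading there and the position in that block. Hence $D=O(k^2Q)$.

Suppose that $\lambda$ is $c$-close to $\lambda'$ on a set of diameter $Ck^2$, where $C$ is large in terms of $c$. Then a whole segment of $\lambda$ stays close to a subpath of $\lambda'$ that meets $O(1)$ segments. So a segment of $\lambda$ and a segment of $\lambda'$ stay close for a length of order $k^2$. They therefore belong to the same coset, and in its tree they share a subpath whose length has order $k^2$. Both labels are positive, so both traverse this subpath in the same direction. The subpath contains a full code lying in both markers, because inside a marker $x^3$ occurs only at the beginning of a code. A code determines its marker and its position in it. Thus $\lambda=\lambda'$, which proves (S2).
\end{proof}

The next proposition follows the pattern of Olshanskii's construction of Tarski monsters \cite{Ol}.

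\begin{prop}\label{subgroup}
Let $G$ be as in Theorem~\ref{stable} and torsion-free, and let $p>2$. Let $H\le G$ be non-cyclic and $s\in S\setminus H$. Then there is a $p$-sparse sequence without proper powers such that $s$ lies in the image of $H$ in $\bar G$.
\end{prop}

\begin{proof}
Choose $F<H$ as above and $t\in H\setminus F$. Take $Q=2^k$ blocks with empty $v_i$, with $g_0=s$, and with $g_i=t$ for $i>0$. Let their concatenation be the only relator. It expresses $s$ by elements of $H$. Lemma~\ref{blocks} gives (S1), (S2) and $D=O(L)$. Since $p>2$, (S3) follows.
\end{proof}

To remove harmonic functions we transport the distribution of a random walk cheaply to that of a neighbouring walk. This method of proving vanishing is due to Gournay \cite{Gournay15,Gournay26}. Let $W_m$ be the set of all $4^m$ words of length $m$ in $S^{\pm1}$. An \emph{$s$-transport} is the expectation $\zeta$ of a random path of bounded length from $w$ to $sw'$, where $w$ and $w'$ are both uniform in some $W_m$. For harmonic $h$ it satisfies
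\begin{equation}\label{transport}
\langle dh,\zeta\rangle=P^mh(s)-P^mh(1)=h(s)-h(1).
\end{equation}

\begin{prop}\label{cheap}
Let $G$ be as in Theorem~\ref{stable}. Let $1<p'<p$, with conjugate exponent $q'$, and let $s\in S$ and $\epsilon>0$. Then there is a $p$-sparse sequence such that, for large $k$, the group $\bar G$ has an $s$-transport $\zeta$ with $\|\zeta\|_{q'}<\epsilon$. If $p>2$, no relator is a proper power.
\end{prop}

The proof uses one fact from Section~\ref{sec:geo}, namely Lemma~\ref{embed}(ii).

\begin{proof}
Fix $F$ as above and $t\in G\setminus F$. The number $m$ will be chosen later, independently of $k$. For $w,w'\in W_m$ let $g(w,w')$ be the word $w^{-1}sw'$ if this element is not in $F$, and $w^{-1}sw't$ otherwise. We take one block $m_i\,v\,g(w,w')\,v$ for each triple $(w,w',v)$ with $v\in\{x,y\}^k$. So $Q=16^m2^k$.

Choose $p''\in(p',p)$, with $p''>2$ if $p>2$. Let $n$ be the largest power of $2$ not exceeding $Q^{1/(p''-1)}$. If $n\le Q$, we form $Q/n$ relators of $n$ blocks each. Otherwise we concatenate all blocks and take the power $n/Q$ of this word. By Lemma~\ref{blocks}, $L$ has order $k^2Q^{1/(p''-1)}$ and $D=O(k^2L^{p''-1})$. So the sequence is $p$-sparse.

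For each block, consider the line that reads the letter $s$ between $w^{-1}$ and $w'$ of this block on the edge $(1,s)$. Its image in $\bar G$ is a closed path. Delete the subpath labelled $w^{-1}sw'$ and reverse the rest. This gives a path from $w$ to $sw'$. The average $\zeta$ of these $Q$ paths is an $s$-transport. Write $\zeta=\zeta_1+\zeta_2$, where $\zeta_1$ comes from the two copies of $v$ at the ends of the path and the possible $t$.

The support of $\zeta_1$ has radius $O(k)$, so we may compute its norm in $G$. The first $j$ letters of $v$ represent a uniform element of a set of size $2^j$, and so do the last $j$ letters. Consider the path labelled $v$ that starts at $1$, or ends at $1$. Its expected number of visits to each edge is therefore a function of $\ell^{q'}$-norm at most a constant times $\sum_j2^{-j/p'}$. Hence
\[
|\zeta_1|\le \mathbb E[w\xi]+s\,\mathbb E[w'\xi],
\]
where $\xi\geq 0$ is a function on the edges whose $\ell^{q'}$-norm is bounded independently of $m$ and $k$. As $G$ is non-amenable, averaging over left translation by $W_m$ has operator norm tending to $0$ with $m$. We fix $m$ so large that $\|\zeta_1\|_{q'}<\epsilon/2$ for all large $k$.

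To bound $\zeta_2$, we lift each closed path to a forward half and a backward half of its line, as in Lemma~\ref{embed}(ii). By that lemma it suffices to bound the two contributions separately in $G$. Suppose that a forward half visits a vertex $z$ after it has read $v$. Then the end of that copy of $v$ is within $O(1)$ of $[1,z]$ and within $O(k)$ of $1$. There are $O(k)$ such vertices, and each of them determines $v$ once $w$ and $w'$ are given. So every edge is used $O(k)$ times. The same holds for the backward halves. The values in each contribution are thus $O(k/Q)$, and their absolute values sum to $O(L)$. Hence
\[
\|\zeta_2\|_{q'}^{p'}=O\big(L^{p'-1}k/Q\big),
\]
which tends to $0$ because $p'<p''$.
\end{proof}

We are ready to construct the groups.

\begin{mainagain}
For every $p_0\in(1,\infty)$ there is a non-amenable $2$-generated group $G$ such that $\Hp(G)\ne0$ if and only if $p\ge p_0$. If $p_0>2$, then $G$ can be chosen so that all its non-trivial proper subgroups are infinite cyclic.
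\end{mainagain}

\begin{proof}
Let $q_0$ be conjugate to $p_0$, and let $G_0$ be free on $S$. Put $c=2c_{p_0}(G_0)$, and choose an integer $J$ with $J^{1/p_0}>16c$. We construct successive quotients $G_0\to G_1\to\cdots$. Each $G_i$ will be hyperbolic, have a $q_0$-isoperimetric system, and satisfy
\begin{equation}\label{keep}
c_{p_0}(G_i)<c\qquad\text{and}\qquad\theta_{p_0}(G_i)<\frac1{8J}.
\end{equation}
This holds for $G_0$.

Choose exponents $p_1<p_2<\cdots$ tending to $p_0$, with conjugates $q_j$. We arrange the following tasks in one sequence.
\begin{itemize}
\item For $j\ge1$ and $s\in S$: create an $s$-transport of $\ell^{q_j}$-norm less than $1/j$.
\item Only if $p_0>2$, for all words $u,v$ and $s\in S$: ensure that $u$ and $v$ commute or that $s\in\langle u,v\rangle$.
\end{itemize}
At step $i$ we perform the $i$-th task by Proposition~\ref{cheap} or~\ref{subgroup}, unless there is nothing to do. If $p_0>2$, no relator is a proper power. Then every $G_i$ is torsion-free by Lemma~\ref{torsion}, so Proposition~\ref{subgroup} does apply.

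We use Theorem~\ref{stable} with $p=p_0$, taking for $\Omega$ a ball around $1$. The radii increase to infinity, exceed $J$, and are so large that all earlier transports are supported in the ball. We take $k$ so large that (a), (b) and (d) hold and that (\ref{keep}) persists. Let $G$ be the direct limit. Each ball in its Cayley graph agrees with the corresponding ball for $G_i$ when $i$ is large. Hence $c_{p_0}(G)\le c$, and $G$ is non-amenable.

\emph{Vanishing for $p<p_0$.} Let $h$ be harmonic of finite $p$-energy. For large $j$ we have $\|dh\|_{p_j}\le\|dh\|_p$, so (\ref{transport}) gives $|h(s)-h(1)|\le\|dh\|_p/j$. Thus $h(s)=h(1)$ for $s\in S$. The same holds for all translates of $h$, so $h$ is constant.

\emph{Non-vanishing for $p\ge p_0$.} Take functions witnessing the second inequality in (\ref{keep}), with value $0$ at $1$. A subsequence converges pointwise to a function $f$ on $G$. By Fatou's lemma, $\|df-\mathbf 1_e\|_{p_0}\le 1/(8J)$.

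Suppose that $f\in\ell^{p_0}(G)$ after adding a constant. Then $\|f\|_{p_0}\le2c$. On the other hand $f(a)-f(1)\ge1/2$, so $|f(z)|\ge1/4$ for some $z\in\{1,a\}$. It follows that $|f|\ge1/8$ at the $J$ distinct vertices $z,zb,\dots,zb^{J-1}$. This gives $\|f\|_{p_0}\geq J^{1/p_0}/8>2c$, a contradiction. By Lemma~\ref{harm} there is a non-constant harmonic function of finite $p_0$-energy. Its $p$-energy is finite for all $p\ge p_0$.

\emph{Subgroups.} Let $p_0>2$. Then $G$ is torsion-free, and any two non-commuting elements generate it. So every proper subgroup is abelian. Let $g$ be a word that is non-trivial in $G$. Its centralizer in each $G_i$ is cyclic, since $G_i$ is torsion-free hyperbolic. By (b), from some $i$ on these centralizers map onto each other. A word commuting with $g$ in $G$ does so in some $G_i$. Hence the centralizer of $g$ in $G$ is cyclic, and so is every abelian subgroup.
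\end{proof}

\section{Consequences of Theorem \ref{main}}\label{sec:cor}

\subsection{Values of the critical exponent}

\begin{proof}[Proof of Corollary~\ref{values}]
The free group of rank two has $p_c=1$, and $\Z$ has $p_c=\infty$. Theorem~\ref{main} gives all other values.
\end{proof}

The first $\ell^2$-Betti number of $G$ is positive if and only if $\overline H^1_2(G)\neq0$ \cite{BV}. So the case $p_0=2$ shows that the exponent $2$ in the Dirichlet energy cannot always be lowered.

\begin{cor}
There is a $2$-generated group with positive first $\ell^2$-Betti number on which, for every $p<2$, all harmonic functions of finite $p$-energy are constant.
\end{cor}

By Lemma~\ref{harm}, for a non-amenable group with $1<p_c<\infty$ the set of $p$ with $\Hp\neq0$ is $[p_c,\infty)$ or $(p_c,\infty)$. Theorem~\ref{main} realizes every set of the first form. We do not know whether every set of the second form occurs.

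\subsection{Groups without free subgroups}

\begin{proof}[Proof of Corollary~\ref{nofree}]
Take the group of Theorem~\ref{main} with $p_0=p$. A non-abelian free group has non-cyclic proper subgroups, so $G$ contains none. A non-trivial proper normal subgroup would be infinite cyclic. Its centralizer would have index at most two, but we have seen that this centralizer is cyclic. So $G$ is simple. Finally, groups with non-trivial Floyd boundary \cite{Karlsson} and acylindrically hyperbolic groups \cite{DGO} have non-abelian free subgroups.
\end{proof}

By the theorem of Peterson and Thom \cite{PT}, Corollary~\ref{nofree} cannot be extended to $p=2$ without disproving the analytic zero divisor conjecture.

\section{The geometry of sparse quotients}\label{sec:geo}

From now on we are in the situation of Theorem~\ref{stable}, and $k$ is large. Let $N$ be the kernel of $G\to\bar G$. We use three scales,
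\[
\ell=\lceil\log^2L\rceil,\qquad B=\lceil\log^3L\rceil,\qquad \rho=\lceil\sqrt L\,\rceil .
\]

If the line $\lambda$ belongs to the word $r$, let $r_\lambda\in N$ be the conjugate of $r$ that shifts $\lambda$ by $|r|$ steps. By (S1), it moves every vertex of $\lambda$ by a distance $T_\lambda+O(1)$, where $T_\lambda$ depends only on $r$ and has order $L$. Let $\pi_\lambda(x)$ be a vertex of $\lambda$ nearest to $x$, chosen $G$-equivariantly. Put $d_\lambda(x,y)=\dist(\pi_\lambda(x),\pi_\lambda(y))$. We use the following standard facts about projections in hyperbolic spaces.
\begin{enumerate}
\item[(P1)] We have $d_\lambda(x,y)\le\dist(x,y)+O(1)$. If $z\in[x,y]$, then $d_\lambda(x,z)\le d_\lambda(x,y)+O(1)$.
\item[(P2)] If $d_\lambda(x,y)$ exceeds a certain constant, then $[x,y]$ passes within $O(1)$ of $\pi_\lambda(x)$ and of $\pi_\lambda(y)$. In between it \emph{follows} $\lambda$, that is, it stays within $O(1)$ of $\lambda$. In this case
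\[
\dist(x,y)=\dist(x,\lambda)+d_\lambda(x,y)+\dist(y,\lambda)+O(1).
\]
\end{enumerate}
From (P2) and (S2) we get:
\begin{enumerate}
\item[(P3)] If $\lambda\ne\lambda'$, then $\pi_\lambda(\lambda')$ has diameter $O(\ell)$.
\end{enumerate}

The only result we need from small cancellation theory is the following.

\begin{thm}[Olshanskii {\cite[Lemmas 6.6 and 6.7]{Ol}}; see {\cite[Lemmas 4.4 and 5.1]{Osin}}]\label{olsh}
Let $G$ be hyperbolic, $A\geq 1$, and $\mu>0$ small enough. There are $\epsilon$ and $L_0$ with the following property. Let $R$ be a finite set of $A$-quasi-geodesic words of length at least $L_0$, closed under cyclic shifts and inversion. Suppose that $YUVY^{-1}=U'V'$ in $G$ whenever $UV$ and $U'V'$ are words in $R$ such that $\max(|U|,|U'|)\ge\mu|UV|$ and $U'=YUZ$ in $G$ with $|Y|,|Z|\le\epsilon$.

Then $G/\langle\!\langle R\rangle\!\rangle$ is hyperbolic. Moreover, every non-empty geodesic word in $G$ that represents an element of $\langle\!\langle R\rangle\!\rangle$ has a subword equal in $G$ to $YUZ$, where $|Y|,|Z|\le\epsilon$ and $U$ is a prefix of some $r\in R$ with $|U|>(1-13\mu)|r|$.
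\end{thm}

For any fixed $\mu$ and large $k$, the hypothesis holds for the cyclic shifts of the words in $R_k^{\pm1}$. Indeed, the lines reading $UV$ from $Y$ and $U'V'$ from $1$ stay close for a length of order $L$. By (S1) and (S2) they are the same line, read in the same direction. So $YUVY^{-1}$ and $U'V'$ are the same shift of this line.

Taking $\mu$ small in terms of $A$, we obtain:
\begin{equation}\label{green}
\begin{minipage}[c]{0.85\textwidth}
If $x\neq y$ and $Nx=Ny$, then $d_\lambda(x,y)\ge0.9\,T_\lambda$ for some line $\lambda$.
\end{minipage}
\end{equation}
In particular, $G\to\bar G$ is injective on balls of radius $L/(10A)$. This proves part (a) of Theorem~\ref{stable}. In the opposite direction:
\begin{equation}\label{half}
\begin{minipage}[c]{0.85\textwidth}
If $y$ is a point of $Ny$ nearest to $x$, then $d_\lambda(x,y)\le T_\lambda/2+O(1)$ for every line $\lambda$.
\end{minipage}
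\end{equation}
Otherwise one of the points $r_\lambda^{\pm1}y$ would be nearer to $x$, by (P2).

\begin{lem}\label{embed}
\begin{enumerate}
\item[(i)] If $n\in N$ and $n\lambda$ comes within $10\ell$ of $\lambda$, then $n\in\langle r_\lambda\rangle$.
\item[(ii)] For each passage of a line $\lambda$ through $1$, choose a later vertex $z$ of $\lambda$ at distance $T_\lambda/2+O(1)$ from $1$. Call the subpath from $1$ to $z$ a forward half, and the subpath from $r_\lambda^{-1}z$ to $1$ a backward half. Then $G\to\bar G$ is injective on the union of the forward halves, and on the union of the backward halves.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x,y\in\lambda$ with $\dist(x,ny)\le10\ell$. Replacing $y$ by $r_\lambda^jy$ and $n$ by $nr_\lambda^{-j}$, we may assume $\dist(x,y)\le T_\lambda/2+O(1)$. By (P1) and (P3), every line $\lambda'$ has $d_{\lambda'}(y,ny)\le T_{\lambda'}/2+O(\ell)$. So $n=1$ by (\ref{green}).

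(ii) Let $x$ and $y$ lie on forward halves. If these belong to the same line $\lambda$, then $\dist(x,y)\le T_\lambda/2+O(1)$. If not, then for each line $\lambda'$ at least one of $d_{\lambda'}(1,x)$ and $d_{\lambda'}(1,y)$ is $O(\ell)$. In both cases $d_{\lambda'}(x,y)\le T_{\lambda'}/2+O(\ell)$ for all $\lambda'$, and (\ref{green}) applies. Backward halves are treated in the same way.
\end{proof}

For $x\in G$ choose a point $o(x)\in N$ nearest to $x$, and a geodesic $[x,o(x)]$. We make both choices $N$-equivariantly. The next lemma says that such geodesics can part only by going round a relator in opposite directions.

\begin{lem}\label{fork}
Let $y,y'$ be within $10\ell$ of $x$, and suppose $o(y)\ne o(y')$. Then there is a line $\lambda$ on which $\pi_\lambda(o(y))$ and $\pi_\lambda(o(y'))$ lie on opposite sides of $\pi_\lambda(x)$, at distance at least $0.3\,T_\lambda$ from it. Moreover, $\dist(x,\lambda)=(o(y)|o(y'))_x+O(1)$.
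\end{lem}

\begin{proof}
By (\ref{green}), there is a line on which the two projections are at least $0.9\,T_\lambda$ apart. By (\ref{half}) and (P1), both are within $0.6\,T_\lambda$ of $\pi_\lambda(x)$. This gives the first claim. For the second, apply (P2) to the three sides of the triangle with corners $x$, $o(y)$, $o(y')$.
\end{proof}

A vertex $x$ of a line $\lambda$ is a \emph{gate} of $\lambda$ if $d_\lambda(x,o(x))\le B$. This notion is $N$-invariant. Lines have few gates, and away from their gates they are far from each other:

\begin{lem}\label{gates}
\begin{enumerate}
\item[(i)] Modulo $\langle r_\lambda\rangle$, a line $\lambda$ has $O(B)$ gates.
\item[(ii)] If $x\in\lambda$ and $x'\in\lambda'$ are not gates of their lines and $\dist(x,x')\le10\ell$, then $\lambda=\lambda'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x,y$ be gates with $\dist(x,y)\le T_\lambda/2+O(1)$. It suffices to show $\dist(x,y)=O(B)$. This is clear if $o(x)=o(y)$. Otherwise (\ref{green}) gives a line $\lambda'$ with $d_{\lambda'}(o(x),o(y))\ge0.9\,T_{\lambda'}$. We have $\lambda'\ne\lambda$, since $d_\lambda(o(x),o(y))\le T_\lambda/2+O(B)$. So $d_{\lambda'}(x,y)=O(\ell)$. By (\ref{half}), both $d_{\lambda'}(x,o(x))$ and $d_{\lambda'}(y,o(y))$ are at least $0.3\,T_{\lambda'}$. Hence $[x,o(x)]$ and $[y,o(y)]$ come within $O(1)$ of $\lambda'$. By (P1), the gates $x$ and $y$ are within $B+O(1)$ of $\pi_\lambda(\lambda')$. Now use (P3).

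(ii) The geodesic $[x,o(x)]$ follows $\lambda$ up to time $B-O(1)$, and likewise $[x',o(x')]$ follows $\lambda'$. Suppose $\lambda\neq\lambda'$. Then (S2) gives $(o(x)|o(x'))_x=O(\ell)$, and in particular $o(x)\ne o(x')$. The line $\lambda''$ provided by Lemma~\ref{fork} is within $O(\ell)$ of $x$. So both geodesics follow $\lambda''$ from time $O(\ell)$ until after time $B$. As $\ell=o(B)$, (S2) gives $\lambda=\lambda''=\lambda'$, a contradiction.
\end{proof}

Next we construct a slowly varying partition of unity on $\bar G$ whose members have supports that lift to $G$. We use the averaging argument from the usual proof that hyperbolic groups are exact, see \cite[Section 5.3]{BO}.

\begin{lem}\label{partition}
There are probability measures $m_x$, $x\in\bar G$, on a countable set $Z$ with the following properties. For adjacent $x,x'$ we have $\|m_x-m_{x'}\|_1=O(1/\ell)$. For each $z\in Z$, the set $\{x:m_x(z)>0\}$ has diameter $O(\rho)$.
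\end{lem}

\begin{proof}
Let $Z$ be $\bar G$ together with a new ray attached at $1$. From each vertex of $\bar G$ we walk to $1$ along the image of the chosen geodesic, and then continue along the ray. Let $V_j(x)$ be the set of points visited between times $\rho$ and $2\rho$ by the walks that start within distance $j$ of $x$. We claim that
\begin{equation}\label{count}
|V_{\ell+1}(x)|=O(\rho).
\end{equation}

Lift $x$ to $G$, and let $\mathcal O=\{o(y):\dist(x,y)\le\ell+1\}$. Suppose that three distinct points $o_1,o_2,o_3\in\mathcal O$ have pairwise Gromov products at most $3\rho$ at $x$. Lemma~\ref{fork} gives lines $\lambda_{12},\lambda_{13},\lambda_{23}$ within $3\rho+O(1)$ of $x$. From time $4\rho$ on, $[x,o_1]$ follows both $\lambda_{12}$ and $\lambda_{13}$ for a length of order $L$. So $\lambda_{12}=\lambda_{13}$ by (S2), and similarly $\lambda_{12}=\lambda_{23}$. But three points of a line cannot lie pairwise on opposite sides of a fourth.

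Thus there are $o_1,o_2\in\mathcal O$ such that every other point of $\mathcal O$ has Gromov product more than $3\rho$ with one of them. Let $\dist(x,y)\le\ell+1$. Between times $\rho$ and $2\rho$, the geodesic $[y,o(y)]$ is then within $O(1)$ of the first $3\rho$ steps of $[x,o_1]$ or of $[x,o_2]$. The ray contributes at most $2\rho$ further points. This proves (\ref{count}).

Put $\xi_x=\sum_{j=1}^{\ell}\mathbf 1_{V_j(x)}$, so that $\|\xi_x\|_1\ge\ell\rho$. If $x'$ is adjacent to $x$, then $V_{j-1}(x)\subseteq V_j(x')\subseteq V_{j+1}(x)$. Telescoping gives $\|\xi_x-\xi_{x'}\|_1\le2|V_{\ell+1}(x)|=O(\rho)$. So $m_x=\xi_x/\|\xi_x\|_1$ has the first property. The second holds because $m_x$ is supported within distance $2\rho+\ell$ of $x$.
\end{proof}

\section{Proof of Theorem \ref{stable}}\label{sec:proof}

We first draw two conclusions from (\ref{iso}) that concern only $G$. The first uses exponential weights, in the manner of Combes and Thomas \cite{CT}. For $x\in G$ and $\kappa>0$ put $\|\alpha\|_{x,\kappa}=\|\exp(\kappa\dist(x,\cdot))\,\alpha\|_p$.

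\begin{lem}\label{solve}
There is $\kappa_0>0$ with the following property. For $0<\kappa\le\kappa_0$, $x\in G$ and finitely supported $\omega:\C\to\R$, there is a function $\beta$ on the edges with $d\beta=\omega$ and $\|\beta\|_{x,\kappa}\le2K\|\omega\|_{x,\kappa}$.
\end{lem}

\begin{proof}
Let $w=\exp(-\kappa\dist(x,\cdot))$. Cells have bounded length, and boundedly many pass through each edge. So $\|\partial(w\nu)-w\,\partial\nu\|_q\le C\kappa\|w\nu\|_q$ for $\kappa\le1$, where $C$ depends only on $\C$ and $q$. If $CK\kappa\le1/2$, then (\ref{iso}) gives $\|w\nu\|_q\le2K\|w\,\partial\nu\|_q$. Hence $w\,\partial\nu\mapsto\langle\omega,\nu\rangle$ is a functional of norm at most $2K\|\omega\|_{x,\kappa}$ on a subspace of $\ell^q$. By the Hahn--Banach theorem it is given by some $\beta'\in\ell^p$ of the same norm. Take $\beta=w\beta'$.
\end{proof}

The second conclusion is that functions with rapidly decaying gradient tell apart the two ends of every quasi-geodesic. The idea is that otherwise certain real periods would be integers, and small integers vanish.

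\begin{prop}\label{separate}
There is a constant $C$ such that for every bi-infinite $A$-quasi-geodesic $\gamma$ there is $f:G\to\R$ with $\|df\|_{\gamma(0),\kappa_0}\le C$ and $\langle df,\gamma\rangle=1$.
\end{prop}

\begin{proof}
We may assume $\gamma(0)=1$. Let $\mathcal W$ be the space of all $f$ with $\|df\|_{1,\kappa_0}<\infty$. An $A$-quasi-geodesic makes $O(t+1)$ steps in any ball of radius $t$. So for $f\in\mathcal W$ the series $\langle df,\gamma\rangle$ converges absolutely and uniformly in $\gamma$. It is therefore continuous on the compact space of $A$-quasi-geodesics with $\gamma(0)=1$. Thus it suffices to find, for each $\gamma$, some $f\in\mathcal W$ with $\langle df,\gamma\rangle\ne0$. Suppose that there is none.

For each cell $\sigma$, Lemma~\ref{solve} gives $\beta_\sigma$ with $d\beta_\sigma=\mathbf 1_\sigma$ and $\|\beta_\sigma\|_{\sigma,\kappa_0}\le2K$. The sum of $\beta_\sigma$ along any closed path is an integer. So there is $\varphi:G\to\R/\Z$ with $d\varphi=\beta_\sigma$ modulo $\Z$. For every Lipschitz function $\psi:\R/\Z\to\R$ we have $\psi\circ\varphi\in\mathcal W$. By our assumption, the limits of $\varphi$ at the two ends of $\gamma$ must agree. In other words, $\langle\beta_\sigma,\gamma\rangle\in\Z$. On the other hand, by the decay of $\beta_\sigma$ there is $t_0$ such that $|\langle\beta_\sigma,\gamma\rangle|<1$ whenever $\dist(\sigma,\gamma)\ge t_0$. Hence
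\begin{equation}\label{zero}
\langle\beta_\sigma,\gamma\rangle=0\qquad\text{if }\dist(\sigma,\gamma)\ge t_0.
\end{equation}

Let $U$ be the set of vertices that are strictly nearer to the positive half of $\gamma$ than to the negative half. Take a bounded neighbourhood of $\gamma$ that contains all cells at distance less than $t_0$ from $\gamma$. Let $\iota$ be equal to $d\mathbf 1_U$ on the edges of this neighbourhood, and zero elsewhere. As $\gamma$ is a quasi-geodesic, $\iota$ is finitely supported and $\langle\iota,\gamma\rangle=1$. Also $d\iota(\sigma)=0$ if $\dist(\sigma,\gamma)<t_0$. The function
\[
\iota-\sum_\sigma d\iota(\sigma)\,\beta_\sigma
\]
sums to zero along every cell, so it equals $df$ for some $f\in\mathcal W$. By (\ref{zero}) we have $\langle df,\gamma\rangle=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Part (a) was shown in Section~\ref{sec:geo}.

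\medskip
\emph{Part (b).} Let $h$ be a shortest preimage of an element that commutes with the image of $g$. Suppose $gh\ne hg$. By (\ref{green}), there is a line with $d_\lambda(gh,h)\ge0.9\,T_\lambda-O(1)$. By (\ref{half}), both $d_\lambda(1,h)$ and $d_\lambda(g,gh)=d_{g^{-1}\lambda}(1,h)$ are at most $T_\lambda/2+O(1)$. So $[1,h]$ and $g[1,h]$ follow $\lambda$ in opposite directions. Both begin to do so at time $\dist(1,\lambda)+O(1)$, and continue for a length of at least $0.3\,T_\lambda$. During this time $[1,h]$ follows $\lambda$ and $g^{-1}\lambda$, one of them forwards and the other backwards. But (S2) gives $g^{-1}\lambda=\lambda$, a contradiction.

\medskip
\emph{Part (c).} Call the images of the cells in $\C$ \emph{old cells}. We prove (c) together with the inequality
\begin{equation}\label{old}
\|\nu\|_q\le(K+o(1))\|\partial\nu\|_q
\end{equation}
for finitely supported $\nu$ on the old cells of $\bar G$. Let $(X,t,K')$ be either $(d,p,c_p(G))$ or $(\partial,q,K)$, and let $\nu$ be a finitely supported function on the vertices or on the old cells, respectively.

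With the measures of Lemma~\ref{partition}, put $\varphi_z(x)=m_x(z)^{1/t}$. Then $\sum_z\varphi_z^t=1$ and $\sum_z|\varphi_z(x)-\varphi_z(x')|^t\le\|m_x-m_{x'}\|_1$. The operator $X$ has bounded entries and bounded range of interaction. Hence
\[
\sum_z\|X(\varphi_z\nu)-\varphi_zX\nu\|_t^t=O(1/\ell)\,\|\nu\|_t^t .
\]
Each $\varphi_z\nu$ is supported in a ball of radius $O(\rho)$, which lifts to $G$. So $\|\varphi_z\nu\|_t\le K'\|X(\varphi_z\nu)\|_t$. Taking the $\ell^t$-norm over $z$ gives $\|\nu\|_t\le K'\|X\nu\|_t+o(1)\|\nu\|_t$. This proves (c) and (\ref{old}).

\medskip
\emph{Part (d).} Call the closed paths labelled by words in $R_k$ \emph{new cells}. A word that is trivial in $\bar G$ is freely equal to a product of conjugates of words in $R_k^{\pm1}$ and of words trivial in $G$. So the old and new cells form a system of cells.

The new cells correspond to the $N$-orbits of lines. By Lemma~\ref{embed}(i), the pull-back of $\partial\tau$ to $G$ is the sum of the lines in the orbit $\tau$. Hence the new cells traverse each edge $O(D)$ times in total. Suppose that $\partial^*\tau$ consists of at most $j$ of the steps of $\tau$, for each new cell $\tau$. Then H\"older's inequality at each edge gives
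\begin{equation}\label{hoelder}
\|\partial^*\mu\|_q=O(D^{1/p}j^{1/q})\,\|\mu\|_q
\end{equation}
for finitely supported $\mu$ on the new cells. (Estimates of this kind also underlie the $\ell^q$-bounds for sparse matrices in \cite{GMM}.) Write $\partial\tau=\partial'\tau+\partial''\tau$, where $\partial''\tau$ consists of the steps that start at a gate. By Lemma~\ref{gates}(i) there are $O(B)$ of these.

Put $M=\lfloor L/B\rfloor$. On each line we mark $M$ vertices per period of $r_\lambda$, at distance more than $10\ell$ from each other and from the gates of that line. There is room for this since $\ell=o(B)$. For a marked vertex $x$ of $\lambda$, take the function $f$ given by Proposition~\ref{separate} for $\lambda$ based at $x$. Restrict $df$ to the edges within distance $\ell$ of $x$, and rescale it by a factor $1+o(1)$. We obtain a function $\alpha_{\lambda,x}$ with
\[
\langle\alpha_{\lambda,x},\lambda\rangle=1,\qquad \|\alpha_{\lambda,x}\|_p=O(1),\qquad\|d\alpha_{\lambda,x}\|_p=O(\exp(-\kappa_0\ell)),
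\]
where the last norm is taken over $\C$. By Lemma~\ref{embed}(i), all these choices can be made $N$-equivariantly. By Lemma~\ref{gates}(ii), any two marked vertices are more than $10\ell$ apart, also if they belong to different lines. By the same lemma, any line other than $\lambda$ meets the support of $\alpha_{\lambda,x}$ only in its gates.

For a new cell $\tau=N\lambda$, let $u_\tau$ be the average of the images in $\bar G$ of the $M$ functions $\alpha_{\lambda,x}$ from one period. By the above, $\langle u_\tau,\partial'\tau'\rangle$ is $1$ if $\tau'=\tau$ and $0$ otherwise.

Let $\mu$ and $\nu$ be finitely supported functions on the new and on the old cells, and put $z=\partial\mu+\partial\nu$. Choose numbers $b_\tau$ with $\|b\|_p\le1$ and $\langle b,\mu\rangle=\|\mu\|_q$, and put $u=\sum_\tau b_\tau u_\tau$. The summands making up $u$ have supports far from each other. So $\|u\|_p=O(M^{-1/q})$, and on the old cells $\|du\|_p=O(\exp(-\kappa_0\ell))$. With (\ref{hoelder}) we get
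\begin{align*}
\|\mu\|_q&=\langle u,\partial'\mu\rangle=\langle u,z\rangle-\langle u,\partial''\mu\rangle-\langle du,\nu\rangle\\
&\le O(M^{-1/q})\|z\|_q+O(\delta)\|\mu\|_q+O(\exp(-\kappa_0\ell))\|\nu\|_q,
\end{align*}
where $\delta=D^{1/p}(B/M)^{1/q}$. Here (S3) enters:
\[
\delta^p=D\,(B/M)^{p-1}=O\big(L^{-\eta}B^{2(p-1)}\big)=o(1).
\]
By (\ref{old}), and by (\ref{hoelder}) with $j=AL$, we have $\|\nu\|_q\le O(1)\|z\|_q+L^{O(1)}\|\mu\|_q$. Since $\exp(-\kappa_0\ell)$ decays faster than any power of $L$, it follows that
\begin{equation}\label{both}
\|\mu\|_q=O(M^{-1/q})\|z\|_q\qquad\text{and}\qquad\|\nu\|_q\le L^{O(1)}\|z\|_q .
\end{equation}
This proves (d).

\medskip
\emph{Part (e).} Let $\epsilon>0$. We first find $f$ on $G$ with $\|df-\mathbf 1_e\|_p<\theta_p(G)+\epsilon$ and $\|df\|_{1,\kappa}<\infty$ for some $\kappa>0$. Start with any $f_0$ satisfying the first condition. Let $\alpha_0$ be the restriction of $df_0$ to a large finite set of edges. Then $\|\alpha_0-df_0\|_p$ and $\|d\alpha_0\|_p$ are as small as we wish. Choose $\kappa\le\kappa_0$ so small that $\|d\alpha_0\|_{1,\kappa}\le2\|d\alpha_0\|_p$. Lemma~\ref{solve} gives $\beta$ with $d\beta=d\alpha_0$ and $\|\beta\|_{1,\kappa}\le4K\|d\alpha_0\|_p$. So $\alpha_0-\beta=df$ for a function $f$ as required.

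Let $\alpha$ be the restriction of $df$ to the edges within distance $\ell$ of $1$, regarded as a function on the edges of $\bar G$. Then $\|\alpha-\mathbf 1_e\|_p<\theta_p(G)+\epsilon$. Let $z=\partial\mu+\partial\nu$ as before. On the old cells $\|d\alpha\|_p=O(\exp(-\kappa\ell))$, so (\ref{both}) gives $|\langle\alpha,\partial\nu\rangle|=o(1)\|z\|_q$. By Lemma~\ref{embed}(i), each new cell makes $O(\ell)$ steps in the support of $\alpha$. So (\ref{hoelder}) and (\ref{both}) give
\[
|\langle\alpha,\partial\mu\rangle|=O(D^{1/p}\ell^{1/q})\|\mu\|_q=O(\delta)\|z\|_q .
\]
Thus $|\langle\alpha,z\rangle|\le o(1)\|z\|_q$, uniformly in $z$. By the Hahn--Banach theorem there is $\bar\beta$ with $\|\bar\beta\|_p=o(1)$ and $\langle\bar\beta,z\rangle=\langle\alpha,z\rangle$ for all such $z$. Then $\alpha-\bar\beta$ sums to zero along every cell, so it is the gradient of a function on $\bar G$. Hence $\theta_p(\bar G)\le\theta_p(G)+\epsilon+o(1)$. As $\epsilon$ was arbitrary, (e) follows.
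\end{proof}

\end{document}
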